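\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\Val}{\mathcal{V}_X}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\pr}{\mathrm{pr}}

\title[Kirchhoff's law and arborescent singularities]
{Kirchhoff's law and the ultrametric characterization of arborescent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A branch $L$ on a normal surface singularity $X$ defines a function
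$u_L(A,B)=(L\cdot A)(L\cdot B)/(A\cdot B)$ of pairs of other branches.
Garc\'ia Barroso, Gonz\'alez P\'erez, Popescu-Pampu and Ruggiero showed that $u_L$ is an
ultrametric exactly when the good resolutions of $X$ have trees as dual graphs, and that the
same holds with semivaluations in place of branches. We give a short proof of both statements.
It rests on the observation that $1/u_L$ is a voltage in an electrical network carried by the
dual graph. On a tree, this voltage is the resistance of the common part of two paths.
On a cycle, one blow-up produces a counterexample. Semivaluations are reached by a limit,
without using their classification or the topology of the space they form. We also recover
the ultrametric subsets found by the same authors on arbitrary normal surface singularities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a germ of normal complex analytic surface, or \textit{normal surface singularity}.
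Its irreducible formal curve germs are called \textit{branches}. Two distinct branches $A,B$
have a positive rational intersection number $A\cdot B$, defined by Mumford \cite{Mu}.
Given a branch $L$, set, for branches $A,B$ different from $L$:
\[
u_L(A,B):=\frac{(L\cdot A)\,(L\cdot B)}{A\cdot B}\quad\text{if }A\neq B,
\qquad u_L(A,A):=0.
\]
A 1985 theorem of P\l oski \cite{Pl} amounts to saying that, when $X$ and $L$ are smooth,
$u_L$ is an ultrametric on the branches transversal to $L$. Garc\'ia Barroso,
Gonz\'alez P\'erez and Popescu-Pampu \cite{GGP} extended it to all branches on
\textit{arborescent} singularities, those for which the dual graph of every good resolution
is a tree. With Ruggiero, they then obtained the following characterization
\cite[Theorem 1.46]{GGPR} (see Theorem \ref{thm:branches}):

\begin{introthm}\label{thm:A}
If $X$ is arborescent, then $u_L$ is an ultrametric for every branch $L$.
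If $u_L$ is an ultrametric for one branch $L$, then $X$ is arborescent.
\end{introthm}

They also attached to each \textit{semivaluation} $\lambda$ of $X$ a function $u_\lambda$ of
pairs of normalized semivaluations, with values in $[0,\infty]$, and proved in
\cite[Section 2.4]{GGPR} (see Theorem \ref{thm:val}):

\begin{introthm}\label{thm:B}
If $X$ is arborescent, then $u_\lambda$ is an extended ultrametric for every semivaluation
$\lambda$. If this holds for one semivaluation $\lambda$, then $X$ is arborescent.
\end{introthm}

Our purpose is to give a simpler proof of these theorems. Let us first describe the existing
one. The first half of Theorem \ref{thm:A} was deduced in \cite{GGP} from a determinantal
identity of Eisenbud and Neumann. In \cite{GGPR} and in the lecture notes \cite{PP}, it is
derived instead from an inequality of Gignac and Ruggiero \cite[Proposition 1.10]{GR}, through
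an auxiliary metric and a discussion of the five shapes of tree spanned by four points.
A second case analysis shows that the choice of $L$ is irrelevant. The converse uses two
branches tangent to an exceptional curve, whose orders of tangency are taken large one after
the other. For Theorem \ref{thm:B}, one needs the extension of the inequality to
semivaluations, whose case of equality involves the topology of the semivaluation space.
The five shapes and the converse are then treated again in that space.

\medskip
We start from a linear identity. Let $l$ be a vertex of the dual graph of a good resolution,
and write $\bra{v,w}$ for the entries of the inverse of the opposite of the intersection
matrix. Give to each edge $vw$ the conductance $\bra{l,v}\bra{l,w}$. Then
\[
g_l(a,b):=\frac{\bra{a,b}}{\bra{l,a}\bra{l,b}},
\]
which is the value of $1/u_L$ on suitable branches, is the voltage at $b$ of a unit current
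flowing from $a$ to $l$ (Proposition \ref{prop:cut}). It is used three times.
\begin{itemize}
\item In a tree the current follows a single path. This gives a closed formula for $g_l$,
on which the ultrametric inequality is visible.
\item If $l,p,q$ lie on a cycle and $p,q$ are adjacent, then $p$, $q$ and the vertex created by
blowing up the edge $pq$ violate that inequality. No parameter has to be chosen.
\item The voltage drop along an edge is at most its resistance, and blow-ups make all
resistances small. So Theorem \ref{thm:B} is a limiting case of Theorem \ref{thm:A}.
\end{itemize}

The proof of Theorem \ref{thm:A} occupies Sections \ref{ssec:bra}--\ref{ssec:char}, and that of
Theorem \ref{thm:B} Sections \ref{ssec:semival}--\ref{ssec:limit}. The paper \cite{GGPR} also
describes, for arbitrary $X$, sets of branches and of semivaluations on which the functions $u$
remain ultrametrics. We recover these results in Sections \ref{ssec:bricks} and
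\ref{ssec:bricksval}, which are not needed for Theorems \ref{thm:A} and \ref{thm:B}.
We assume only the classical facts on resolutions, on centers of semivaluations and on blocks
of graphs that are recalled in the text. No result of \cite{GGP,GGPR} is used, nor are the
inequalities of \cite{GR}.

\medskip
The tools have earlier sources. Weighting exceptional curves by the coefficients of a total
transform is the device by which Mumford \cite{Mu} proved negative definiteness. Edge lengths
equal to inverse products of multiplicities occur in \cite{FJ,Jo,GR}, and the associated
Laplacian in \cite{BFP}. When $X$ is smooth and $l$ is the multiplicity valuation, our formula
\eqref{eq:tree} is the known expression of the skewness of Favre and Jonsson as a length
\cite{FJ,Jo}. Once translated, Corollary \ref{cor:three} consists of textbook properties of
voltages (see \cite{DS,BF}). Lemma \ref{lem:base} is Gromov's change of base point
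\cite[Section 1.1]{Gr} for $0$-hyperbolic spaces. The idea of looking for a counterexample at
the double points of a cycle comes from \cite{GGPR}. Our contribution is to attach the network
to the base point $l$ and to deduce the whole characterization from it.

\section{The case of branches}

In this part we establish Kirchhoff's law on dual graphs and deduce Theorem \ref{thm:A}.

\subsection{Brackets and intersection numbers}\label{ssec:bra}
$\:$\medskip

In this section we fix the notations, which follow \cite{GGPR}, and we recall three standard
properties of the inverse of the intersection matrix (see Lemma \ref{lem:basic}).
\medskip

A \textbf{good model} is a resolution $\pi\colon X_\pi\to X$ whose exceptional locus is a
non-empty divisor with simple normal crossings. Its \textbf{dual graph} $\boxed{\Gamma_\pi}$
has one vertex $v$ for each component $\boxed{E_v}$, and $E_v\cdot E_w$ edges between distinct
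vertices $v,w$. We identify $v$ with the order of vanishing along $E_v$, a \textbf{prime
divisorial valuation}, so that $v$ is also a vertex for all higher models. We use the following
classical facts (see \cite{La,Mu}). The graph $\Gamma_\pi$ is connected and the matrix
$(E_v\cdot E_w)$ is negative definite. Any two good models are dominated by a third one, and
each domination is a composition of point blow-ups. Curves admit embedded resolutions.

Define the exceptional $\mathbb{Q}$-divisor $\boxed{\check E_a}$ by
$\check E_a\cdot E_v=\delta_{av}$ for all $v$. The \textbf{bracket} of two vertices is
$\boxed{\bra{a,b}}:=-\check E_a\cdot\check E_b$. By the projection formula, $\check E_a$ pulls
back to the divisor $\check E_a$ of any higher model, so the bracket does not depend on the
model. One has $-\check E_a=\sum_w\bra{a,w}E_w$, whence:
\begin{equation}\label{eq:inverse}
\sum_w (E_v\cdot E_w)\,\bra{a,w}=-\delta_{av}.
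\end{equation}

Say that branches $A_1,\dots,A_n$ are \textbf{represented} by the vertices $a_1,\dots,a_n$ of
$\Gamma_\pi$, which may coincide, if their strict transforms $\tilde A_i$ are pairwise disjoint
and $\tilde A_i\cdot E_v=\delta_{a_iv}$ for all $i,v$. Distinct branches are represented on any
embedded resolution of their sum. Conversely, any vertices $a_1,\dots,a_n$ represent branches,
which may be chosen outside a given finite set: take the images of curve germs transversal to
the $E_{a_i}$ at general points.

\begin{lem}\label{lem:basic}
Let $a,b$ be vertices of $\Gamma_\pi$.
\begin{enumerate}
\item\label{it:pos} One has $\bra{a,b}>0$.
\item\label{it:add} If $E_r$ is created by blowing up a point of $E_p\cap E_q$, with $p\neq q$,
then $\bra{a,r}=\bra{a,p}+\bra{a,q}$.
\item\label{it:int} If $A,B$ are represented by $a,b$, then $A\cdot B=\bra{a,b}$.
\end{enumerate}
\end{lem}

\begin{proof}
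(1) Write $D=-\check E_a$ as a difference $D_+-D_-$ of effective divisors without common
component. Then $0\geq D\cdot D_-\geq-D_-^2$, so $D_-=0$. If the support of $D\neq0$ were not
full, some $E_v$ outside it would meet it, and $D\cdot E_v=-\delta_{av}$ would be positive.

(2) Both sides are the coefficient of $E_r$ in the pull-back of $-\check E_a$.

(3) By definition $A\cdot B=\pi^*A\cdot\pi^*B$, where $\pi^*A=\tilde A-\check E_a$ is orthogonal
to all the $E_v$. Hence $A\cdot B=(\tilde A-\check E_a)\cdot\tilde B=\bra{a,b}$.
\end{proof}

\subsection{Kirchhoff's law on the dual graph}\label{ssec:cut}
$\:$\medskip

In this section we prove the identity on which the paper rests (see Proposition
\ref{prop:cut}), and we apply it to three sets of vertices (see Corollary \ref{cor:three}).
\medskip

Fix a vertex $l$ of $\Gamma_\pi$. For all prime divisorial valuations $a,b$, set:
\[
\boxed{m_a}:=\bra{l,a},\qquad \boxed{g_l(a,b)}:=\frac{\bra{a,b}}{m_a\,m_b}.
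\]
An edge $vw$ \textbf{leaves} a set $S$ of vertices if $v\in S$ and $w\notin S$. We denote by
$\mathbf 1_S$ the characteristic function of $S$.

\begin{prop}\label{prop:cut}
For every vertex $a$ and every set $S$ of vertices of $\Gamma_\pi$:
\begin{equation}\label{eq:cut}
\sum_{\text{edges }vw\text{ leaving }S} m_vm_w\,\bigl(g_l(a,v)-g_l(a,w)\bigr)
=\mathbf 1_S(a)-\mathbf 1_S(l).
\end{equation}
\end{prop}

\begin{proof}
Fix $v$. Relation \eqref{eq:inverse}, applied to $l$ and to $a$, gives:
\[
\sum_w(E_v\cdot E_w)\bigl(\bra{a,v}\,m_w-m_v\,\bra{a,w}\bigr)
=-\bra{a,v}\,\delta_{lv}+m_v\,\delta_{av}=m_a(\delta_{av}-\delta_{lv}).
\]
The term $w=v$ vanishes, so dividing by $m_a$ gives \eqref{eq:cut} for $S=\{v\}$. Add these
equalities for $v\in S$. An edge with both ends in $S$ contributes two opposite terms.
\end{proof}

We say that $a$ \textbf{separates} $b$ from $l$ if every path from $b$ to $l$, ends included,
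contains $a$. In a tree, $\boxed{[l,a]}$ denotes the segment joining $l$ and $a$.

\begin{cor}\label{cor:three}
Let $a,b$ be vertices of $\Gamma_\pi$.
\begin{enumerate}
\item\label{it:tree} If $\Gamma_\pi$ is a tree, then:
\begin{equation}\label{eq:tree}
g_l(a,b)=\frac1{m_l}+\sum_{\text{edges }vw\text{ of }[l,a]\cap[l,b]}\frac1{m_vm_w}.
\end{equation}
\item\label{it:max} If $a$ does not separate $b$ from $l$, then $g_l(a,b)<g_l(a,a)$.
\item\label{it:edge} For every edge $vw$, one has $|g_l(a,v)-g_l(a,w)|\leq 1/(m_vm_w)$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $h=g_l(a,\cdot)$.

(1) Remove an edge $vw$, where $v$ is the end farther from $l$, and let $S$ be the side
containing $v$. By \eqref{eq:cut}, $h(v)-h(w)$ equals $1/(m_vm_w)$ if the edge lies on $[l,a]$,
and $0$ otherwise. Sum along $[l,b]$, starting from $h(l)=1/m_l$.

(2) Take $S=\{v\neq a: h(v)\geq h(a)\}$. The right side of \eqref{eq:cut} is
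$-\mathbf 1_S(l)\leq0$. Each term on the left is non-negative, and it is positive unless $w=a$.
Therefore $l\notin S$, and every edge leaving $S$ ends at $a$. As some path from $b$ to $l$
avoids $a$, we get $b\notin S\cup\{a\}$.

(3) If $h(v)>h(w)$, take $S=\{x:h(x)\geq h(v)\}$. The edge $vw$ leaves $S$, all the terms on the
left of \eqref{eq:cut} are positive, and their sum is at most $1$.
\end{proof}

\subsection{The characterization by branches}\label{ssec:char}
$\:$\medskip

In this section we prove Theorem \ref{thm:A}, in the detailed form given to it in \cite{GGPR}
(see Theorem \ref{thm:branches}). The next lemma serves to remove the dependence on $L$.

\begin{lem}\label{lem:base}
Let $f_{ij}=f_{ji}$ be positive numbers, indexed by distinct $i,j\in\{1,2,3,4\}$. If
$f_{ij}\geq\min\{f_{ik},f_{jk}\}$ for all distinct $i,j,k$, then
$f_{12}f_{34}\geq\min\{f_{13}f_{24},\,f_{14}f_{23}\}$.
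\end{lem}

\begin{proof}
The conclusion is invariant under the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$, so
we may assume that $f_{13}$ is the largest of $f_{13},f_{14},f_{23},f_{24}$. Then
$f_{12}\geq\min\{f_{13},f_{23}\}=f_{23}$ and $f_{34}\geq\min\{f_{13},f_{14}\}=f_{14}$.
\end{proof}

The \textbf{four-point inequality} for a quadruple $(a,b,c,d)$ is:
\begin{equation}\label{eq:four}
\bra{a,b}\bra{c,d}\geq\min\bigl\{\bra{a,c}\bra{b,d},\ \bra{a,d}\bra{b,c}\bigr\}.
\end{equation}
Each entry occurs once in each product. So \eqref{eq:four} is unchanged if every $\bra{x,y}$ is
divided by $t_xt_y$, for positive real weights $t_x$. For $d=l$, dividing it by $m_am_bm_c$
turns it into:
\begin{equation}\label{eq:three}
g_l(a,b)\geq\min\{g_l(a,c),\,g_l(b,c)\}.
\end{equation}

\begin{thm}\label{thm:branches}
For a normal surface singularity $X$, the following are equivalent:
\begin{enumerate}
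\item For every branch $L$, $u_L$ is an ultrametric on the branches different from $L$.
\item This holds for at least one branch $L$.
\item Inequality \eqref{eq:four} holds for all prime divisorial valuations $a,b,c,d$.
\item $X$ is arborescent.
\end{enumerate}
\end{thm}

\begin{proof}
(4) $\Rightarrow$ (3). Set $l=d$ and take a good model having $a,b,c,l$ as vertices. The sets
$[l,a]\cap[l,c]$ and $[l,b]\cap[l,c]$ are initial segments of $[l,c]$, so the shorter one is
contained in $[l,a]\cap[l,b]$. Thus \eqref{eq:tree} implies \eqref{eq:three}.

\smallskip
(3) $\Rightarrow$ (4). Suppose that some $\Gamma_\pi$ contains a cycle. After blowing up a
double point if necessary, the cycle has three distinct vertices $l,p,q$, with $p,q$ adjacent.
Along the cycle one can reach $l$ from $q$ avoiding $p$, and from $p$ avoiding $q$. By Corollary
\ref{cor:three}\,\eqref{it:max}, $g_l(p,q)$ is smaller than both $g_l(p,p)$ and $g_l(q,q)$.
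Let $E_r$ be created by blowing up a point of $E_p\cap E_q$. By Lemma
\ref{lem:basic}\,\eqref{it:add}:
\[
g_l(p,r)=\frac{m_p\,g_l(p,p)+m_q\,g_l(p,q)}{m_p+m_q}>g_l(p,q).
\]
Symmetrically, $g_l(q,r)>g_l(p,q)$. This contradicts \eqref{eq:three} for the triple $(p,q,r)$.

\smallskip
(3) $\Rightarrow$ (1). Represent distinct branches $L,A,B,C$ by $l,a,b,c$. By Lemma
\ref{lem:basic}\,\eqref{it:int}, $u_L(A,B)=1/g_l(a,b)>0$, and likewise for the other two pairs.
So \eqref{eq:three} reads $u_L(A,B)\leq\max\{u_L(A,C),u_L(B,C)\}$.

\smallskip
(1) $\Rightarrow$ (2) is clear.

\smallskip
(2) $\Rightarrow$ (3). Given $a_1,\dots,a_4$, choose branches $A_1,\dots,A_4$ different from $L$
and represented by them. Lemma \ref{lem:base} applies to the numbers
$f_{ij}=1/u_L(A_i,A_j)=\bra{a_i,a_j}/(t_it_j)$, where $t_i=L\cdot A_i$. It gives \eqref{eq:four}
for $(a_1,\dots,a_4)$.
\end{proof}

\begin{ex}
Consider a cusp singularity resolved by a triangle of curves $E_l,E_p,E_q$ of self-intersection
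$-3$. The brackets of these vertices are $1/2$ on the diagonal and $1/4$ outside it. If
$L,A,B,C$ are represented by $l,p,q,r$, with $r$ as above, then $u_L(A,B)=1/4$, whereas
$u_L(A,C)=u_L(B,C)=1/6$.
\end{ex}

\subsection{A complement: ultrametric sets of branches on any singularity}\label{ssec:bricks}
$\:$\medskip

In this section we deduce \cite[Theorem 1.42]{GGPR} from Proposition \ref{prop:cut}, by
constructing directly the metric tree which computes $u_L$ (see Theorem \ref{thm:bricks}).
\medskip

The blocks of a connected graph are its maximal connected subgraphs without cut-vertex.
Following \cite{GGPR}, a block with more than one edge is called a \textbf{brick}. Replace the
edges of each brick by a star, joining a new \textbf{brick vertex} to all the vertices of the
brick. Since blocks are arranged in a tree \cite[Chapter 4]{Ha}, the result is a tree, the
\textbf{brick-vertex tree}. Both a brick and its star remain connected when a vertex of the
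brick is deleted. So separation among the original vertices is the same in the graph and in
this tree.

The \textbf{rooted tree} of an ultrametric on a finite set is the inclusion diagram of its
closed balls, with a root of valency $1$ attached to the largest ball.

\begin{thm}\label{thm:bricks}
Let $\cF$ be a set of vertices of $\Gamma_\pi$, and let $T$ be its convex hull in the
brick-vertex tree. Assume that every brick vertex of $T$ has valency at most $3$ in $T$.
\begin{enumerate}
\item\label{it:bfour} Inequality \eqref{eq:four} holds for all $a,b,c,d\in\cF$.
\item If $\cF$ is the set of vertices representing branches $L,A_1,\dots,A_n$, then $u_L$ is an
ultrametric on $\{A_1,\dots,A_n\}$. Up to vertices of valency $2$, its rooted tree is obtained
from $T$ by attaching each branch as a leaf at its representing vertex, the root being $L$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $g_l(a,b)=g_l(a,a)$ whenever $a$ separates $b$ from $l$. We may assume
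$b\neq a$. The set $U$ of vertices in the component of $b$ in $\Gamma_\pi\setminus\{a\}$
contains neither $a$ nor $l$. For $S=\{v\in U:g_l(a,v)>g_l(a,a)\}$, the right side of
\eqref{eq:cut} is zero and each term on the left is positive. So no edge leaves $S$, and $S$ is
empty. The same argument works for the opposite inequality.

Consider now the angular distance
$\rho(a,b)=\log\bigl(\bra{a,a}\bra{b,b}/\bra{a,b}^2\bigr)$ of \cite{GGP,GR}. It is positive for
$a\neq b$, by the Cauchy--Schwarz inequality. The number
\[
\rho(l,a)+\rho(a,b)-\rho(l,b)=2\log\frac{g_l(a,a)}{g_l(a,b)}
\]
vanishes if $a$ separates $b$ from $l$. Otherwise it is positive, by Corollary
\ref{cor:three}\,\eqref{it:max}.

Give the length $\rho(x,y)$ to each edge $xy$ of $T$ which comes from $\Gamma_\pi$. If a brick
vertex has two neighbors $x,y$ in $T$, give the length $\rho(x,y)/2$ to both of its edges. If it
has three neighbors $x,y,z$, give the length $\bigl(\rho(x,y)+\rho(x,z)-\rho(y,z)\bigr)/2$ to the
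edge ending at $x$, and similarly for $y$ and $z$. These lengths are positive, because no vertex
of a brick separates two others. Along a segment of $T$, consecutive vertices $x,y$ of
$\Gamma_\pi$ are now at distance $\rho(x,y)$, and each separates the preceding ones from the
following ones. Hence $\rho(a,b)$ is the length of $[a,b]$, for all $a,b\in\cF$. For
$l,a,b\in\cF$ we obtain:
\[
\log\bigl(m_l\,g_l(a,b)\bigr)=\tfrac12\bigl(\rho(l,a)+\rho(l,b)-\rho(a,b)\bigr)
=\operatorname{length}\bigl([l,a]\cap[l,b]\bigr).
\]
This implies \eqref{eq:three} just as \eqref{eq:tree} did, which proves (1) and shows that $u_L$
is an ultrametric. Moreover, for $i\neq j$, $u_L(A_i,A_j)$ is a strictly decreasing function of
the distance from $l$ to the vertex where the paths from the leaf $L$ to the leaves $A_i$ and
$A_j$ part. So the closed balls are exactly the sets of leaves lying at or beyond a vertex, as
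seen from $L$. This identifies the rooted tree.
\end{proof}

\begin{rmk}
Corollary \ref{cor:three}\,\eqref{it:max} and the first paragraph of this proof together reprove
\cite[Proposition 1.10]{GR}: one has $\bra{l,a}\bra{a,b}\leq\bra{a,a}\bra{l,b}$, with equality
exactly when $a$ separates $b$ from $l$. Matrices with this property, and their logarithmic
distances, were studied in graph theory by Chebotarev \cite{Ch}.
\end{rmk}

\section{The case of semivaluations}

In this part we deduce Theorem \ref{thm:B} from Theorem \ref{thm:A}. We write $R$ for the
completed local ring of $X$ and $\mm$ for its maximal ideal, and we regard good models as
schemes over $R$.

\subsection{Brackets of semivaluations}\label{ssec:semival}
$\:$\medskip

In this section we recall the definition of $u_\lambda$ (see Definition \ref{def:ulambda}) and
we check that it makes sense. This material is standard (see \cite[Section 7]{Jo} and
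\cite[Section 2]{GR}).
\medskip

A \textbf{semivaluation} is a map $\nu\colon R\to[0,\infty]$ such that
$\nu(\phi\psi)=\nu(\phi)+\nu(\psi)$, $\nu(\phi+\psi)\geq\min\{\nu(\phi),\nu(\psi)\}$, $\nu(1)=0$,
$\nu(0)=\infty$, and such that $\nu(\mm):=\min_{\mm}\nu$ is positive and finite. It is
\textbf{normalized} if $\nu(\mm)=1$. The normalized semivaluations form the set $\boxed{\Val}$.

By the valuative criterion of properness, $\nu$ has a \textbf{center} on each good model. It is
the scheme-theoretic point of the exceptional divisor to whose local ring $\nu$ extends with
non-negative values, positive exactly on the maximal ideal. Dominations send centers to centers.
Evaluating $\nu$ on local equations defines a real linear form $D\mapsto\nu(D)$ on exceptional
divisors, compatible with pull-backs. One has $\nu(E_v)\geq0$, with strict inequality exactly
when $E_v$ contains the center. We then say that $v$ \textbf{carries} $\nu$. Thus $\nu$ is
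carried either by one vertex or by two adjacent ones.

The divisor $Z_\pi(\nu):=\sum_v\nu(E_v)\check E_v$ is characterized by
$Z_\pi(\nu)\cdot D=\nu(D)$ for all exceptional $D$. Set:
\begin{equation}\label{eq:brapi}
\boxed{\bra{\nu,\mu}_\pi}:=-Z_\pi(\nu)\cdot Z_\pi(\mu)=\sum_{v,w}\nu(E_v)\,\mu(E_w)\,\bra{v,w}.
\end{equation}
The \textbf{bracket} of $\nu$ and $\mu$ is
$\boxed{\bra{\nu,\mu}}:=\sup_\pi\bra{\nu,\mu}_\pi\in(0,\infty]$.

\begin{lem}\label{lem:mono}
Let $\nu,\mu$ be semivaluations.
\begin{enumerate}
\item The number $\bra{\nu,\mu}_\pi$ does not decrease when one passes to a higher model. It
equals $\bra{\nu,\mu}$ if the centers of $\nu$ and $\mu$ on $X_\pi$ differ, or if $\nu$ is a
vertex of $\Gamma_\pi$.
\item If $\nu$ and $\mu$ are not proportional, then $\bra{\nu,\mu}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\psi\colon X_{\pi'}\to X_\pi$ be the blow-up of a closed point, with exceptional curve
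$E$. Intersecting with $E$ and with pull-backs, one checks that
$Z_{\pi'}(\nu)=\psi^*Z_\pi(\nu)-\nu(E)E$. Hence
$\bra{\nu,\mu}_{\pi'}=\bra{\nu,\mu}_\pi+\nu(E)\mu(E)$. The last term vanishes unless the point is
the center of both $\nu$ and $\mu$. Under either hypothesis, this happens neither on $X_\pi$ nor
on any higher model.

(2) Normalize $\nu$ and $\mu$. Up to exchanging them, $\nu(\phi)<i/j<\mu(\phi)$ for some
$\phi\in\mm$ and some positive integers $i,j$. Take a good model on which the $\mm$-primary
ideals $\mm$ and $(\phi^j)+\mm^i$ are locally principal. At a common center of $\nu$ and $\mu$,
with $z$ a local generator of $\mm$, one of $\phi^j$ and $z^i$ would divide the other. This is
impossible, as $\nu(\phi^j)<\nu(z^i)=i=\mu(z^i)<\mu(\phi^j)$. So the centers differ, and (1)
applies.
\end{proof}

In particular, the new bracket extends the former one. A branch $A$ defines the semivaluation
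$\inte_A\colon\phi\mapsto A\cdot(\phi)$. Its center is the point where $\tilde A$ meets the
exceptional divisor, and $\inte_A(E_v)=\tilde A\cdot E_v$. So if $A,B$ are represented by $a,b$,
Lemma \ref{lem:mono} gives:
\begin{equation}\label{eq:curves}
\bra{\inte_A,\inte_B}=\bra{a,b}=A\cdot B.
\end{equation}

\begin{defi}[\cite{GGPR}]\label{def:ulambda}
For a semivaluation $\lambda$ and for $\nu,\mu\in\Val$, set:
\[
\boxed{u_\lambda(\nu,\mu)}:=\frac{\bra{\lambda,\nu}\bra{\lambda,\mu}}{\bra{\nu,\mu}}\in(0,\infty]
\quad\text{if }\nu\neq\mu,\qquad u_\lambda(\nu,\nu):=0.
\]
An \textbf{extended ultrametric} is an ultrametric which may take the value $\infty$.
\end{defi}

\subsection{The characterization by semivaluations}\label{ssec:limit}
$\:$\medskip

In this section we show that the four-point inequality passes from vertices to the
semivaluations they carry (see Proposition \ref{prop:limit}). Theorem \ref{thm:B} follows
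(see Theorem \ref{thm:val}).

\begin{prop}\label{prop:limit}
Let $\nu_1,\nu_2,\nu_3\in\Val$, and let $\nu_4=\lambda$ be any semivaluation. Assume that on
every good model there are vertices $a_1,\dots,a_4$ which carry $\nu_1,\dots,\nu_4$ respectively
and satisfy \eqref{eq:four}. Then $(\nu_1,\dots,\nu_4)$ satisfies \eqref{eq:four}, and:
\begin{equation}\label{eq:ultra}
u_\lambda(\nu_1,\nu_2)\leq\max\{u_\lambda(\nu_1,\nu_3),\,u_\lambda(\nu_2,\nu_3)\}.
\end{equation}
\end{prop}

\begin{proof}
Fix any prime divisorial valuation $l$, and consider only models having $l$ as a vertex. By Lemma
\ref{lem:mono}, the number $t_i:=\bra{l,\nu_i}$ equals $\sum_v\nu_i(E_v)\,m_v$ on each of them.
So \eqref{eq:brapi} expresses
\[
\frac{\bra{\nu_i,\nu_j}_\pi}{t_it_j}
=\sum_{v,w}\frac{\nu_i(E_v)\,m_v}{t_i}\cdot\frac{\nu_j(E_w)\,m_w}{t_j}\cdot g_l(v,w)
\]
as a weighted average of numbers $g_l(v,w)$, with $v$ equal or adjacent to $a_i$, and $w$ equal
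or adjacent to $a_j$. Let $\varepsilon(\pi)$ be the maximum of $1/(m_vm_w)$ over the edges of
$\Gamma_\pi$, or $0$ if there are none. Applying Corollary \ref{cor:three}\,\eqref{it:edge} in
each variable, we get:
\begin{equation}\label{eq:approx}
\left|\frac{\bra{\nu_i,\nu_j}_\pi}{t_it_j}-g_l(a_i,a_j)\right|\leq2\,\varepsilon(\pi).
\end{equation}

Blow up all the double points of the exceptional divisor. By Lemma
\ref{lem:basic}\,\eqref{it:add}, the product $m_vm_w$ attached to an edge is replaced by
$m_vm_w+m_v^2$ and $m_vm_w+m_w^2$, while $\min_vm_v$ is unchanged. Repeating this operation makes
$\varepsilon$ arbitrarily small, and does not decrease the numbers $\bra{\nu_i,\nu_j}_\pi$. Hence
there is a sequence of models along which $\varepsilon(\pi)\to0$ and
$\bra{\nu_i,\nu_j}_\pi\to\bra{\nu_i,\nu_j}$ for all $i,j$. By \eqref{eq:approx}, $g_l(a_i,a_j)$
tends to $\bra{\nu_i,\nu_j}/(t_it_j)$ in $(0,\infty]$. Inequality \eqref{eq:four} is insensitive
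to weights, and products and minima are continuous on $(0,\infty]$. Therefore it holds for
$(\nu_1,\dots,\nu_4)$.

To prove \eqref{eq:ultra}, we may assume $\nu_1,\nu_2,\nu_3$ distinct. If $\bra{\lambda,\nu_i}$
is infinite for some $i\leq3$, then so is the right side of \eqref{eq:ultra}. Otherwise, divide
\eqref{eq:four} by $\bra{\lambda,\nu_1}\bra{\lambda,\nu_2}\bra{\lambda,\nu_3}$ and take inverses.
\end{proof}

\begin{thm}\label{thm:val}
For a normal surface singularity $X$, the following are equivalent:
\begin{enumerate}
\item For every semivaluation $\lambda$, $u_\lambda$ is an extended ultrametric on $\Val$.
\item This holds for at least one semivaluation $\lambda$.
\item $X$ is arborescent.
\end{enumerate}
\end{thm}

\begin{proof}
(3) $\Rightarrow$ (1). By Theorem \ref{thm:branches}, all quadruples of vertices satisfy
\eqref{eq:four}. So Proposition \ref{prop:limit} applies to all $\nu_1,\nu_2,\nu_3,\lambda$.

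\smallskip
(1) $\Rightarrow$ (2) is clear.

\smallskip
(2) $\Rightarrow$ (3). Given prime divisorial valuations $a_1,\dots,a_4$, choose branches
$A_1,\dots,A_4$ represented by them, with no $\inte_{A_i}$ proportional to $\lambda$. The numbers
$t_i=\bra{\lambda,\inte_{A_i}}$ are then finite. Let $\nu_i\in\Val$ be proportional to
$\inte_{A_i}$. By \eqref{eq:curves}, $1/u_\lambda(\nu_i,\nu_j)=\bra{a_i,a_j}/(t_it_j)$ for
$i\neq j$. Lemma \ref{lem:base} gives \eqref{eq:four} for $(a_1,\dots,a_4)$, so $X$ is
arborescent by Theorem \ref{thm:branches}.
\end{proof}

\subsection{A complement: ultrametric sets of semivaluations on any singularity}
\label{ssec:bricksval}
$\:$\medskip

In this section we obtain the theorem of \cite[Section 2.7]{GGPR} by the same passage to the
limit (see Theorem \ref{thm:bricksval}). Only finite graphs are involved.
\medskip

Define $\boxed{r_\pi}\colon\Val\to\Gamma_\pi$ as follows. If $\nu$ is carried by a single vertex,
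then $r_\pi(\nu)$ is that vertex. If its center is a point of $E_v\cap E_w$, then $r_\pi(\nu)$ is
the point of the corresponding edge with barycentric coordinates proportional to $\nu(E_v)$ and
$\nu(E_w)$. For a brick $B$ of $\Gamma_\pi$, let $\boxed{\pr_B}\colon\Gamma_\pi\to B$ be the
retraction which sends each component of $\Gamma_\pi\setminus B$ to the unique vertex of $B$ to
which it is attached.

\begin{thm}\label{thm:bricksval}
Let $\cJ\subset\Val$. Assume that $\pr_B(r_\pi(\cJ))$ has at most three points, for every good
model $\pi$ and every brick $B$ of $\Gamma_\pi$. Then $u_\lambda$ is an extended ultrametric on
$\cJ$, for every $\lambda\in\cJ$.
\end{thm}

\begin{proof}
Take $\nu_1,\nu_2,\nu_3\in\cJ$, $\nu_4=\lambda$, and a good model $\pi$. Let $\sigma$ be a map
which fixes the vertices of $\Gamma_\pi$ and sends each open edge to one of its ends. The vertex
$a_i:=\sigma(r_\pi(\nu_i))$ carries $\nu_i$. For each brick $B$, the map $\pr_B$ is the identity
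on $B$ and sends every other closed edge to a vertex, so it commutes with $\sigma$. Hence $\pr_B$
takes at most three values on $\{a_1,\dots,a_4\}$. In the brick-vertex tree, the segment from the
brick vertex of $B$ to $a_i$ starts with the edge ending at $\pr_B(a_i)$. So the brick vertices
have valency at most $3$ in the convex hull of the $a_i$. By Theorem
\ref{thm:bricks}\,\eqref{it:bfour}, the $a_i$ satisfy \eqref{eq:four}, and Proposition
\ref{prop:limit} applies.
\end{proof}

\begin{rmk}
In \cite{GGPR} the hypothesis is phrased with a brick-vertex tree of the whole space $\Val$.
There, each $\Gamma_\pi$ is embedded in $\Val$ as a skeleton, with retraction $r_\pi$, and each
of its bricks $B$ is replaced by a star having one ray for every point of $B$. The convex hull of
$\cJ$ is required to have at most three tangent directions at the apex of each star. Seen from
that apex, $\nu$ lies in the direction of the ray indexed by $\pr_B(r_\pi(\nu))$. The requirement
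is therefore the hypothesis of Theorem \ref{thm:bricksval}.
\end{rmk}

\end{document}
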